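\documentclass[amsmath,amssymb,aps,onecolumn]{revtex4}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\q}{\mathbf{q}}

\begin{document}
\title{An exactly solvable parity breaking transition to stable moving localized structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the onset of motion of localized structures in the nonvariational scalar Swift-Hohenberg equation. So far this transition has been described by simulations and by formal expansions around numerically computed profiles. We find a localized structure whose linear stability problem is exactly solvable, and use it to prove, in one dimension, that stable stationary structures turn into nonlinearly stable moving ones through a supercritical parity breaking bifurcation. The prefactor of the square-root law for the speed is obtained in closed form, together with an exact algebraic curve of thresholds. We also prove that the moving structures lose stability in an Andronov-Hopf bifurcation. In two and three dimensions we prove that single moving spots exist. No numerical computation is used.
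\end{abstract}

\maketitle

\section{Introduction}

A localized structure (LS) in an isotropic dissipative medium can start to move with no external bias, by losing its reflection symmetry. A basic scalar model for this phenomenon is
\begin{equation}
\partial_t u=\eta+\mu u-u^3-\nu\nabla^2u-\nabla^4u+2bu\nabla^2u+c(\nabla u)^2 .
\label{model}
\end{equation}
It describes long wavelength patterns near nascent bistability in optical, chemical and biological systems \cite{CPR,KT}. For $b=c$ it is a gradient flow, and steady motion of an LS is impossible.

For $b\ne c$, Burke and Dawes \cite{BD} found drift and oscillatory instabilities of one-peak states numerically. Alvarez-Socorro, Clerc and Tlidi \cite{ACT} observed that a stable LS starts to move at a threshold $c^*$, with speed proportional to $\sqrt{c-c^*}$, and is later destabilized by an Andronov-Hopf bifurcation. They derived a drift-pitchfork normal form formally, but the profile, its spectrum and the supercritical character of the transition were obtained numerically. In two dimensions they simulated moving bound pairs. Later work has examined the bifurcation structure and collisions of LS's in this and related models \cite{PR,Raja}.

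On the rigorous side, reductions near a drift point are available for reaction-diffusion systems under spectral hypotheses \cite{EMN}. Computer-assisted proofs give existence and stability of stationary patterns of the variational Swift-Hohenberg equation \cite{CLN,Cad,BB}. We know of no earlier proof that Eq.~(\ref{model}) has a parity breaking transition or a stable moving LS.

Here we prove both. When $\mu>0$, rescaling $x$, $t$ and $u$ gives $\mu=16$ without changing $b$ and $c$. Put
\[
\gamma=4\sqrt{15},\qquad \eta_0=-\frac{128\sqrt{15}}{9},\qquad b_0=-\frac{\sqrt{15}}2,\qquad \q=(\eta-\eta_0,\ \nu,\ b-b_0),
\]
and let $u_h$ be the homogeneous state close to $-\gamma/3$. At $\q=0$, $c=0$, the one-dimensional equation has the stationary solution $u_{ls}=u_h+\gamma\sech^2x$. We call an LS \emph{nearby} if $u-u_h$ lies in a fixed small $H^2(\mathbb R)$ neighborhood of the translates of $\gamma\sech^2x$. We call it \emph{stable} if every solution that starts close enough to it in $H^2(\mathbb R)$ converges exponentially to one of its translates.

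\medskip
\noindent\textbf{Theorem 1.} {\it Consider Eq.~(\ref{model}) on the line, with $\mu=16$ and $(\q,c)$ small. There are $C^2$ functions
\begin{align}
c^*(\q)&=-\frac{\eta-\eta_0}{256}+\frac{\nu}{4\sqrt{15}}-\frac43(b-b_0)+O(|\q|^2),\label{cstar}\\
\Lambda(\q)&=\frac{71\sqrt{15}}{392}(\eta-\eta_0)+\frac{608}{49}\nu-\frac{1280\sqrt{15}}{21}(b-b_0)+O(|\q|^2),\label{Lambda}
\end{align}
and $T(\q,c)=\Lambda(\q)+O(|c-c^*|)$ with the following properties.

(i) For $c\le c^*$ there is no nearby LS moving at constant nonzero speed. For $c>c^*$ there are exactly two, up to translation. They are asymmetric mirror images of each other, with speeds $\pm v$, where
\begin{equation}
v^2=\frac{66528\sqrt{15}}{5(77+6\pi^2)}\,(c-c^*)\,\big[1+O(|\q|+|c|)\big].
\label{speed}
\end{equation}
On the hypersurface $\Gamma_1=\{c=c^*\}$ they merge into an even stationary LS.

(ii) If $\Lambda(\q)<0$, the transition is supercritical. For $c$ near $c^*$, the stationary LS continues to a branch that is stable for $c<c^*$ and unstable for $c>c^*$, and the two moving LS's are stable.

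(iii) Throughout the region $c>c^*$, the moving LS's are stable if $T<0$ and unstable if $T>0$. The set $\Gamma_2=\{T=0\}$ is a hypersurface transverse to $\Gamma_1$. On its part with $c>c^*$, an Andronov-Hopf bifurcation creates LS's that oscillate as they travel. Their angular frequency at onset is
\begin{equation}
\Omega=\frac{80}{231}\sqrt{77+6\pi^2}\;|v|\,\big[1+O(|\q|+|c|)\big].
\label{freq}
\end{equation}}

For example, (ii) applies when $\eta=\eta_0$, $\nu=0$ and $b$ is slightly larger than $b_0$. The theorem gives an open set of parameters with stable moving LS's, bounded by the two kinds of bifurcation seen in Ref.~\cite{ACT}. This set lies in a different part of parameter space from the simulations reported there.

Section II solves the linear stability problem of $u_{ls}$. Section III proves Theorem 1 and gives an exact curve of thresholds. Section IV proves the existence of moving spots in two and three dimensions, and Section V concludes.

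\section{Exact spectrum at the parity breaking transition}

Setting $u=u_h+\gamma U$ turns the one-dimensional equation into
\begin{align}
\partial_tU&=-\mathcal F(U)+R(U),\label{Ueq}\\
\mathcal F(U)&=U''''-20U''+64U+60UU''-240U^2+240U^3,\nonumber\\
R(U)&=\epsilon_1U+\epsilon_2U^2+\epsilon_3U''+\epsilon_4UU''+\epsilon_5U'^2,\nonumber
\end{align}
where $\epsilon_1=80-3u_h^2$, $\epsilon_2=-3\gamma u_h-240$, $\epsilon_3=2bu_h-\nu-20$, $\epsilon_4=2\gamma(b-b_0)$ and $\epsilon_5=\gamma c$. To first order in $\q$,
\begin{equation}
\epsilon_1=480\omega,\qquad \epsilon_2=-720\omega,\qquad \epsilon_3=-\nu-60\omega-\frac{\epsilon_4}3,\qquad \omega=\frac{\eta-\eta_0}{64\gamma}.
\label{eps}
\end{equation}

We write $s=\sech^2x$, $\tau=\tanh x$ and $h=s''=4s-6s^2$. All identities between explicit functions below follow from $s'=-2\tau s$, $\tau'=s$ and $\tau^2=1-s$. In particular,
\[
(s^j)''=4j^2s^j-2j(2j+1)s^{j+1},\qquad (\tau s^j)''=4j^2\tau s^j-(2j+1)(2j+2)\tau s^{j+1}.
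\]
One finds $\mathcal F(s)=0$. The linearization of Eq.~(\ref{Ueq}) at $U=s$, $\epsilon=0$ is $-\A$, with
\begin{equation}
\A=\partial_x^4+(60s-20)\partial_x^2+64-240s+360s^2 .
\end{equation}

The reason for choosing this point is that $\mathcal F(U)=0$ is the traveling wave equation of the integrable Sawada-Kotera equation \cite{SK} on a constant background. It has the solutions $\frac12\partial_x^2\ln(\cosh2x+C)$, which are resonant solitons of the kind studied by Hirota and Ito \cite{HI}. The profile $s$ corresponds to $C=1$. Our proofs do not use integrability.

Let $\langle f,g\rangle=\int fg\,dx$, and define
\begin{equation}
\chi_0=s',\qquad \chi_1=-\frac{xh}{96},\qquad \psi_0=s'h,\qquad \psi_e=15x\psi_0-16s+180(s^2-s^3).
\end{equation}
The functions $h$ and $\psi_e$ are even, and the other three are odd. Substitution gives
\begin{equation}
\A\chi_0=\A h=0,\qquad \A\chi_1=\chi_0,\qquad \A^\dagger\psi_0=\A^\dagger\psi_e=0 .
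\label{modes}
\end{equation}
The last identity combines $\A^\dagger s=720(s^2-s^3)$ with
\[
\A^\dagger(s^2-s^3)=640s^3-1560s^4+936s^5,\qquad \A^\dagger(x\psi_0)=768s^2-8448s^3+18720s^4-11232s^5 .
\]

Every integral we need reduces to the moments $S_j=\int s^j dx$. Starting from $S_1=2$ and $\int x^2s\,dx=\pi^2/6$, integration by parts gives
\[
S_{j+1}=\frac{2j}{2j+1}S_j,\qquad \int xs^{j-1}s'\,dx=-\frac{S_j}{j},\qquad \int x^2s^j\,dx=S_j\Big(\frac{\pi^2}{12}-\frac12\sum_{i=1}^{j-1}\frac1{i^2}\Big).
\]
It follows that
\begin{equation}
\langle\psi_0,\chi_1\rangle=\frac4{675},\qquad \langle\psi_0,h'\rangle=\frac{2048}{1155},\qquad \langle\psi_e,h\rangle=\frac{128}{15}.
\label{pairs}
\end{equation}
We normalize the two solvability conditions as $\ell_a(f)=\frac{675}4\langle\psi_0,f\rangle$ and $\ell(f)=\frac{15}{128}\langle\psi_e,f\rangle$. Then
\begin{equation}
\ell(s)=\frac58,\quad \ell(s^2)=\frac14,\quad \ell(s^3)=0,\quad \ell(s^4)=-\frac8{49},\quad \ell(xh')=1+\frac{20\pi^2}{77}.
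\label{ell}
\end{equation}
For the last value, note that $\psi_0h'=32(2s^3-11s^4+18s^5-9s^6)$. The term $15x\psi_0$ of $\psi_e$ therefore contributes $\frac{512\pi^2}{231}-\frac{256}{15}$ to $\langle\psi_e,xh'\rangle$, and the other terms contribute $\frac{128}5$.

The operator $\A$ is not self-adjoint, so the main difficulty is to exclude unstable eigenvalues, real or complex. We do this by solving the eigenvalue equation in elementary functions, as one does for reflectionless potentials. Self-adjoint reflectionless operators of fourth order appear in Ref.~\cite{HLO}.

\medskip
\noindent\textbf{Lemma.} {\it The spectrum of $\A$ on $L^2(\mathbb R)$ is contained in $\{0,45,60\}\cup[64,\infty)$. The generalized kernel is spanned by $\chi_0$, $\chi_1$ and $h$.}

\medskip
\noindent\emph{Proof.} Let $\lambda=(k^2-4)(k^2-16)$ and insert
\[
\varphi_k=e^{kx}\big(P_0+P_1\tau+P_2s+P_3\tau s+P_4s^2\big)
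\]
in $\A\varphi=\lambda\varphi$. Only the terms in $s$, $s^2$, $s^3$, $\tau s$ and $\tau s^2$ remain. They vanish when, respectively,
\begin{align*}
15(k^2-4)P_0+k(k^2-6)(P_1-2P_3)+2(3k^2-8)P_2&=0,\\
90P_0+24kP_1+6k^2P_2+3k(k^2-10)P_3+8(3k^2-2)P_4&=0,\\
6P_2+6kP_3-(3k^2-4)P_4&=0,\\
2(3k^2-13)P_1-k(k^2-6)P_2+(3k^2-8)P_3&=0,\\
66P_1-36kP_2-3k^2P_3-4k(k^2+6)P_4&=0 .
\end{align*}
For every complex $k$, these five equations are solved by
\begin{gather*}
P_0=k^6+84k^4+204k^2-64,\qquad P_1=-15k^3(k^2+14),\\
P_2=-30(3k^4+20k^2-8),\qquad P_3=90k(3k^2+2),\qquad P_4=360(k^2-1).
\end{gather*}
As $x\to+\infty$, the function $e^{-kx}\varphi_k$ tends to
\begin{equation}
\Delta(k)=P_0+P_1=(k-1)(k-2)(k-4)^2(k^2-4k-2).
\end{equation}

The operator $\A$ is a relatively compact perturbation of $(\partial_x^2-4)(\partial_x^2-16)$. Hence, for $\lambda\notin[64,\infty)$, $\A-\lambda$ is Fredholm of index zero, and $\lambda$ is in the spectrum only if it is an eigenvalue. For such $\lambda$, the equation $(k^2-4)(k^2-16)=\lambda$ has two roots $k_1,k_2$ with positive real part and none on the imaginary axis. The solutions that decay at $-\infty$ thus form a two-dimensional space.

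Suppose that $k_1\ne k_2$ and $\Delta(k_1)\Delta(k_2)\ne0$. Then $\varphi_{k_1}$ and $\varphi_{k_2}$ decay at $-\infty$, and no nontrivial combination of them decays at $+\infty$. So they span this space, and $\lambda$ is not an eigenvalue. If $k_1=k_2$, both equal $\sqrt{10}$, where $d\lambda/dk=0$ and $\Delta\ne0$. The same argument then applies to $\varphi_k$ and $\partial_k\varphi_k$. The zeros of $\Delta$ with positive real part are $1$, $2$, $4$ and $2+\sqrt6$. They give $\lambda=45$, $0$, $0$ and $60$.

At $\lambda=0$ the kernel has dimension at most two, so it is spanned by $\chi_0$ and $h$. By Eqs.~(\ref{modes}) and (\ref{pairs}) and parity, $\chi_0$ is in the range of $\A$, but no nonzero combination of $h$ and $\chi_1$ is. This determines the generalized kernel. \hfill$\square$

\medskip
The LS therefore has exactly three critical modes: the translation mode $\chi_0$, the asymmetric mode $\chi_1$, and an even mode $h$ that changes its width. All other perturbations are damped.

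\section{Analytical proof of the parity breaking transition}

\subsection{Reduction to the critical modes}

We have $\mathcal F(s+w)=\A w+N(w,w)+240w^3$, where
\[
N(f,g)=30(fg''+f''g)+(720s-240)fg .
\]
The spectral projection onto the generalized kernel has the form $\Pi f=\ell_t(f)\chi_0+\ell_a(f)\chi_1+\ell(f)h$. Here $\ell_t$ is a bounded functional on $L^2$ that vanishes on even functions, and $\ell_t(\A f)=\ell_a(f)$.

By the implicit function theorem, a field close to a translate of $s$ can be written uniquely as $U=(s+w)(x-x_0)$, with $w$ small and $\ell_t(w)=0$. Equation~(\ref{Ueq}) becomes
\begin{equation}
\partial_tw=\dot x_0(\chi_0+w')-\A w+G,\qquad \dot x_0=\frac{\ell_a(w)-\ell_t(G)}{1+\ell_t(w')},
\label{weq}
\end{equation}
with $G=R(s+w)-N(w,w)-240w^3$. This is a closed semilinear parabolic equation for $w$, with a nonlinearity that is smooth from $H^2$ to $L^2$. Its equilibria are exactly the nearby stationary or uniformly moving LS's. At $\epsilon=0$ its linear part vanishes on $h$ and $\chi_1$. On $\ker\Pi$ it equals $-\A$, with spectrum in $(-\infty,-45]$ by the Lemma.

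We can thus apply the center manifold theorem with parameters and symmetry \cite{Henry,HaIo}. For any finite $r$, it gives a reflection symmetric, locally invariant $C^r$ manifold
\[
w=yh+a\chi_1+O(|\epsilon|+y^2+a^2).
\]
This manifold contains all small equilibria, and every solution that stays small approaches a solution on it exponentially. Stability is therefore decided on the manifold. Reflection acts as $a\to-a$, so the reduced equations are
\begin{equation}
\dot y=Y(y,z,\epsilon),\qquad \dot a=aB(y,z,\epsilon),\qquad \dot x_0=aS(y,z,\epsilon),\qquad z=a^2 .
\label{red}
\end{equation}
For $r$ large, Whitney's theorem on even functions \cite{Wh} lets us take $Y$, $B$ and $S$ of class $C^4$ in a full neighborhood of the origin. There $Y=Y_y=B=0$ and $S=1$.

Both $\ell$ and $\ell_a$ vanish on the range of $\A$, which contains $\chi_0$. Applying them to Eq.~(\ref{weq}) gives, at the origin,
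\[
Y_{yy}=-2\ell\big(N(h,h)\big),\qquad \alpha\equiv B_y=\ell_a\big(h'-2N(h,\chi_1)\big),\qquad \beta\equiv Y_z=\ell\big(\chi_1'-N(\chi_1,\chi_1)\big).
\]
By Eq.~(\ref{ell}), the part of $Y(0,0,\epsilon)$ that is linear in $\epsilon$ is
\begin{equation}
\delta=\ell\big(R(s)\big)=\tfrac58\epsilon_1+\tfrac14\epsilon_2+\epsilon_3+\epsilon_4+\epsilon_5 .
\label{delta}
\end{equation}

\subsection{The nonlinear coefficients}

Write $f\sim g$ when $f-g$ is in the range of $\A$. Let
\[
\A_1f=4f'''+(120s-40)f',\qquad \A_2f=6f''+(60s-20)f .
\]
For smooth, exponentially decaying $f$, expanding $\A(xf)$ and $\A(x^2f)$ gives
\begin{equation}
x\A f\sim-\A_1f,\qquad x^2\A f\sim-2x\A_1f-2\A_2f .
\label{comm}
\end{equation}
Direct substitution gives
\begin{align*}
N(h,h)&=-5760(2s^3-5s^4+3s^5)=-\tfrac16\A h'',\\
\A_1h''&=(-384-4608s+37440s^2-37440s^3)s',\\
\A_2h''&=64s-8736s^2+30720s^3-23040s^4,\\
\A(ss')&=240(s^3-s^2)s',\qquad \A_1(ss')=192s^2-720s^3+480s^4 .
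\end{align*}
The first line shows that $Y_{yy}=0$ at the origin. Since $h'=(4-12s)s'$, we also have
\begin{equation}
96h'+120hh'+\tfrac13\A_1h''=64h'-16\A(ss').
\label{key}
\end{equation}
Equations (\ref{comm}) and (\ref{key}) now give
\begin{align*}
96\big[h'-2N(h,\chi_1)\big]&=96h'+120hh'+2xN(h,h)\sim64h',\\
-96^2\big[\chi_1'-N(\chi_1,\chi_1)\big]&=96h+x(96h'+120hh')+x^2N(h,h)\\
&\sim64xh'+96h+\tfrac13\A_2h''+16\A_1(ss')\\
&=64xh'+\tfrac{1216}3s-416s^2-1280s^3 .
\end{align*}
Using Eqs.~(\ref{pairs}) and (\ref{ell}), we obtain
\begin{equation}
\alpha=\frac{15360}{77}>0,\qquad \beta=-\frac{5(77+6\pi^2)}{16632}<0 .
\label{ab}
\end{equation}
These signs describe a negative feedback. Widening the LS ($y>0$) makes the asymmetric mode grow, while asymmetry narrows the LS.

\subsection{Proof of Theorem 1}

\emph{Existence and speed.} Moving LS's correspond to solutions of $Y=B=0$ with $z>0$. At the origin, the Jacobian determinant of $(Y,B)$ with respect to $(y,z)$ is $-\alpha\beta\ne0$. Hence there is a unique small solution $y(\q,c)$, $z(\q,c)$, and $z=-\delta/\beta$ to first order.

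By Eqs.~(\ref{eps}) and (\ref{delta}), $\delta=60\omega-\nu+\frac23\epsilon_4+\gamma c$ to first order. The equation $z=0$ therefore defines a function $c^*(\q)$ with expansion (\ref{cstar}), and
\[
z=\frac{\gamma}{|\beta|}(c-c^*)\big[1+O(|\q|+|c|)\big].
\]
Since $a=\pm\sqrt z$ and $v^2=zS^2$, this gives Eq.~(\ref{speed}). A moving profile cannot be symmetric about a point, because it would then travel at both speeds $v$ and $-v$. This proves (i).

\emph{Stability of the moving structures.} At a moving LS, the Jacobian matrix of the $(y,a)$ system has trace and determinant
\begin{equation}
T=Y_y+2zB_z,\qquad J=2z(Y_yB_z-Y_zB_y)=-2\alpha\beta z\,\big[1+O(|\q|+|c|)\big]>0 .
\label{TJ}
\end{equation}
The equilibrium is a sink if $T<0$ and a source if $T>0$. In the first case $w$ and $\dot x_0$ converge exponentially, so $x_0-vt$ does too, and the LS is stable.

The formula for $T$ makes sense for either sign of $z$. We define $\Lambda(\q)=T(\q,c^*(\q))$. It equals $Y_y$, the small even eigenvalue of the stationary LS at threshold.

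\emph{Expansion of $\Lambda$.} Write $R(s)=n_1s+n_2s^2+n_3s^3$, so that $n_1=\epsilon_1+4\epsilon_3$ and $n_3=-6\epsilon_4-4\epsilon_5$. We work to first order on $\Gamma_1$, where $\delta=0$ and hence $n_2=-5n_1/2$. The stationary profile is $s+w_1$, with $\A w_1=R(s)$. Since $\A s=120s^3$ and $\A(xs')=-96s+240s^2-240s^3$,
\[
w_1=-\frac{n_1}{96}xs'+\Big(\frac{n_3}{120}-\frac{n_1}{48}\Big)s+\text{const}\cdot h .
\]
Zero is a simple eigenvalue of $\A$ on even functions. First-order perturbation theory then gives $\Lambda=\ell\big(R'(s)h-2N(h,w_1)\big)$, where $R'$ is the linearization of $R$. The multiple of $h$ does not contribute, because $N(h,h)\sim0$.

Differentiating $\A h=0$ gives $2N(h,s')=-\A h'$. Using this and Eqs.~(\ref{ell}) and (\ref{comm}),
\begin{align*}
2N(h,s)&=-1440s^3+720s^4,\\
2N(h,xs')&\sim\A_1h'+120h^2=-96h+1920s^3-1440s^4,\\
\ell\big(R'(s)h\big)&=\epsilon_1+2\epsilon_2-20\epsilon_3-\tfrac{856}{49}\epsilon_4-\tfrac{376}{49}\epsilon_5 .
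\end{align*}
It follows that $-\ell\big(2N(h,w_1)\big)=\frac{48}{49}n_3-n_1$. With Eq.~(\ref{eps}), we get
\[
\Lambda=24\nu-\tfrac{752}{49}\epsilon_4-\tfrac{568}{49}\epsilon_5+O(|\q|^2).
\]
Substituting $\epsilon_5=\gamma c^*$ gives Eq.~(\ref{Lambda}).

\emph{Exchange of stability.} Fix a small $\q$ with $\Lambda<0$. Since $Y_y=\Lambda\ne0$ at threshold, the equation $Y(y,0,\epsilon)=0$ defines a branch $y_s(c)$ of stationary LS's for $c$ near $c^*$. Its reduced eigenvalues are $Y_y<0$ and $B$. At $c=c^*$ we have $B=0$ and
\[
\frac{d}{dc}B\big(y_s(c),0,\epsilon\big)=B_c-\frac{B_yY_c}{\Lambda}=\frac{\alpha\gamma+O(|\q|)}{|\Lambda|}>0 .
\]
The stationary LS is therefore stable just below $c^*$ and unstable just above. As $T<0$ near $c^*$, this proves (ii).

\emph{Oscillatory instability.} Since $\partial_\nu\Lambda\ne0$, the quantities $(T,c-c^*,\eta,b)$ are local coordinates on parameter space. In particular, $\Gamma_2$ is a hypersurface transverse to $\Gamma_1$. Vary $T$ through zero with the other coordinates fixed and $c>c^*$. The eigenvalues $T/2\pm i\sqrt{J-T^2/4}$ then cross the imaginary axis with nonzero speed.

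The Andronov-Hopf theorem \cite{GH} gives a family of periodic orbits of the $(y,a)$ system. Along them $\dot x_0$ stays close to $v\ne0$. At onset $\Omega^2=J$, and $-2\alpha\beta=6400(77+6\pi^2)/231^2$. This gives Eq.~(\ref{freq}) and proves (iii). \hfill$\square$

\subsection{An exact curve of thresholds}

Along one curve in $\Gamma_1$, both the threshold and the critical profile are known exactly. Conditions for $\sech^2$ solutions of fourth-order equations of this type were given by Kichenassamy and Olver \cite{KO}. We use the factored form
\begin{equation}
\partial_tU=-(-\partial_x^2+m-nU)(-U''+4U-6U^2)-p\,(U'^2-4U^2+4U^3),
\label{fact}
\end{equation}
for which $U=s$ is always stationary. It is Eq.~(\ref{model}) for $u=u_h+\sqrt g\,U$, where $g=6n+4p$ and
\begin{gather*}
u_h=-\frac{6m+4n+4p}{3\sqrt g},\qquad b=-\frac{12+n}{2\sqrt g},\qquad c=-\frac{12+p}{\sqrt g},\\
\mu=3u_h^2-4m,\qquad \nu=2bu_h-4-m,\qquad \eta=u_h^3-\mu u_h .
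\end{gather*}

\noindent\textbf{Proposition.} {\it Let $m=16+\zeta$, $n=48+2\theta$ and $p=3\theta-12$, with $\theta$ and $\zeta$ small and
\begin{equation}
21\zeta^2-48\theta\zeta+32\theta^2+300\zeta-480\theta=0 .
\label{ellipse}
\end{equation}
After rescaling to $\mu=16$, these parameters lie exactly on $\Gamma_1$, and the critical LS is the rescaled profile $u_h+\sqrt g\sech^2x$. Moreover $\Lambda=\frac{288}{35}\theta+O(\theta^2)$, so Theorem 1(ii) applies for small $\theta<0$.}

\medskip
\noindent\emph{Proof.} Let $L=-\partial_x^2+4-12s$ and $M=-\partial_x^2+m-ns$. The linearization of Eq.~(\ref{fact}) is $-\tilde\A$, with $\tilde\A=ML+2p(s'\partial_x-h)$. It reduces to $-\A$ at $\theta=\zeta=0$. Since $Ls'=0$, every smooth $\Psi$ satisfies
\[
\tilde\A^\dagger\Psi'=L(M\Psi'+2ps'\Psi).
\]
Take $\Psi=d_1s+s^2/2+d_3s^3/3$, with $d_1=\zeta/(60-4\theta)$ and $d_3=(\theta-30)/(20-\zeta)$. Then $M\Psi'+2ps'\Psi=(m-4)d_1s'$, so $\tilde\A^\dagger\Psi'=0$. The dimension of a kernel cannot increase under a small perturbation of a Fredholm operator, so $\Psi'$ spans the odd adjoint kernel.

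Now $\langle\Psi',s'\rangle=\frac{16}{15}\big(d_1+\frac47+\frac8{21}d_3\big)$, which vanishes precisely when Eq.~(\ref{ellipse}) holds. In that case $s'$ is in the range of $\tilde\A$, and zero is a double eigenvalue on odd functions. The two small odd eigenvalues are $0$ and $B$, so $Y=B=z=0$. This is the condition that defines $\Gamma_1$.

To first order, the even eigenvalue is
\[
-\ell\big((\tilde\A-\A)h\big)=-\ell\big(48(\zeta-2\theta s)(s^2-s^3)+3\theta(24s^4-32s^3)\big)=-12\zeta+\tfrac{192}7\theta .
\]
Finally, Eq.~(\ref{ellipse}) gives $\zeta=\frac85\theta+O(\theta^2)$. \hfill$\square$

\section{Moving localized states in two and three spatial dimensions}

The factorization with $p=0$ extends to dimension $d=2,3$. Consider
\begin{equation}
\partial_tU=-M(U)F(U),\qquad M(U)=-\nabla^2+m-nU,\qquad F(U)=-\nabla^2U+U-U^2 .
\label{factd}
\end{equation}
For $n>0$ this is Eq.~(\ref{model}) for $u=u_h+\sqrt n\,U$, with
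\begin{gather*}
u_h=-\frac{m+n}{3\sqrt n},\qquad b=-\frac{n+2}{2\sqrt n},\qquad c=-\frac2{\sqrt n},\\
\mu=3u_h^2-m,\qquad \nu=2bu_h-1-m,\qquad \eta=u_h^3-\mu u_h .
\end{gather*}
The homogeneous state is linearly stable when $m>0$.

Let $Q$ be the positive radial solution of $F(Q)=0$ that vanishes at infinity. It is a stationary spot for all $m$ and $n$. It is known that $Q$ is smooth, strictly decreasing in $|x|$ and exponentially decaying, with $Q(0)>1$. The kernel of $-\nabla^2+1-2Q$ is spanned by the derivatives $\partial_jQ$ \cite{Kwong,Wei}.

\medskip
\noindent\textbf{Theorem 2.} {\it Let $d=2$ or $3$, and let $n$ be sufficiently large. There are a number $m^*>0$ and a smooth curve $v\mapsto(m(v),U_v)\in\mathbb R\times H^2(\mathbb R^d)$, defined for small $|v|$ and equal to $(m^*,Q)$ at $v=0$, such that $U_v(x_1-vt,x_2,\dots,x_d)$ solves Eq.~(\ref{factd}) with $m=m(v)$.}

\medskip
\noindent\emph{Proof.} We first find $m^*$ such that $M(Q)$ is invertible and
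\begin{equation}
D=\langle\partial_1Q,M(Q)^{-1}\partial_1Q\rangle
\end{equation}
has a simple zero. Write $M(Q)=H-E$, with $H=-\nabla^2+nV$, $V=Q(0)-Q$ and $E=nQ(0)-m$. Since $\nabla^2Q(0)=Q(0)-Q(0)^2<0$, we have $V=\kappa^2|x|^2+O(|x|^4)$ with $\kappa>0$.

By the harmonic approximation theorem \cite{Simon}, the $j$th eigenvalue of $H/\sqrt n$ converges to the $j$th eigenvalue of $-\nabla^2+\kappa^2|x|^2$ as $n\to\infty$. The lowest limits are $\kappa d$ (once), $\kappa(d+2)$ ($d$ times), and then $\kappa(d+4)$.

Let $E_1$ be the lowest eigenvalue of $H$ on functions of the form $x_1f(|x|)$, and let $\phi$ be its normalized eigenfunction. The trial function $x_1e^{-\kappa\sqrt n|x|^2/2}$ gives $E_1\le[\kappa(d+2)+o(1)]\sqrt n$. By rotation invariance $E_1$ has multiplicity at least $d$, so it accounts for the whole second level. Hence, for large $n$, $H-E$ is invertible for $E_1<E\le E_1+\kappa\sqrt n$. On this interval
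\[
dD/dE=\|(H-E)^{-1}\partial_1Q\|^2>0 .
\]

The radial factor of $\phi$ has one sign, so $\sigma=\langle\phi,\partial_1Q\rangle\ne0$. Thus $D\to-\infty$ as $E\downarrow E_1$.

To treat the other endpoint, we bound $\sigma$. Multiplying $H\phi=E_1\phi$ by $V\phi$, and using $n\int V\phi^2\le E_1$, we get
\[
n\int V^2\phi^2\le\frac{E_1^2}{n}+\frac12\|\nabla^2V\|_\infty=O(1).
\]
The Cauchy-Schwarz and H\"older inequalities then give
\[
\sigma^2\le\Big(\int V^2\phi^2\Big)^{3/4}\int V^{-3/2}(\partial_1Q)^2=O(n^{-3/4}).
\]
The last integral is finite because its integrand is $O(|x|^{-1})$ at the origin.

Now take $E=E_1+\kappa\sqrt n$. The function $\rho=\partial_1Q-\sigma\phi$ lies in the spectral subspace on which $H-E>0$. It satisfies $\|\rho\|\to\|\partial_1Q\|$ and $\langle\rho,(H-E)\rho\rangle=O(n)$. So, for some $C>0$ and all large $n$,
\[
D\ge\frac{\|\rho\|^4}{\langle\rho,(H-E)\rho\rangle}-\frac{\sigma^2}{\kappa\sqrt n}\ge\frac Cn-O(n^{-5/4})>0 .
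\]
This gives a simple zero of $D$ at some $m^*=nQ(0)-O(\sqrt n)>0$.

Near $(m^*,Q)$ the operator $M(U):H^2\to L^2$ is invertible, and the equation for a moving profile is $F(U)=vM(U)^{-1}\partial_1U$. We follow the Crandall-Rabinowitz argument \cite{CR}, in the space of functions that are even in $x_2,\dots,x_d$. There the kernel of $F'(Q)$ is spanned by $\partial_1Q$. The implicit function theorem gives unique smooth $U(v,m)$ and $\xi(v,m)$ such that
\[
F(U)-vM(U)^{-1}\partial_1U=\xi\,\partial_1Q,\qquad \langle U-Q,\partial_1Q\rangle=0 .
\]
At $v=0$ we have $U=Q$ and $\xi=0$. Differentiating in $v$ and pairing with $\partial_1Q$ gives $\xi_v(0,m)=-D/\|\partial_1Q\|^2$.

Hence $\xi/v$ is smooth, and at $v=0$ it has a simple zero at $m=m^*$. A second use of the implicit function theorem gives $m(v)$ with $\xi=0$. Then $F(U_v)\in H^2$, so $U_v\in H^4$, and $U_v$ solves the fourth-order equation. \hfill$\square$

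\section{Conclusion}

We have proved that the one-dimensional nonvariational Swift-Hohenberg equation has a supercritical transition from stable stationary to stable moving localized structures. The proof rests on a profile whose non-self-adjoint stability problem is exactly solvable. Near it, stable motion occurs between a drift threshold and an Andronov-Hopf threshold. The leading coefficients of the drift threshold, the speed and the oscillation frequency are explicit, and one curve of drift thresholds is exact. In two and three dimensions, moving states bifurcate from a single radial spot.

The results are local in parameter space, and they do not show that every drift transition of Eq.~(\ref{model}) is supercritical. We have not computed the slope of $\Gamma_2$. The stability of the oscillating structures, and of the spots of Theorem 2, also remains open.

\end{document}
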